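# A short proof that cat Sp(3) = 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lusternik–Schnirelmann category, the cone length, the weak category and the stable weak category of Sp(3) all equal 5. For the lower bound we show that a null-homotopy of the five-fold reduced diagonal would contradict the Adem relation for $Sq^4Sq^4$. The proof uses no Toda bracket and no computation of homotopy groups of spheres.

## 1. Introduction

Let $X$ be a connected pointed CW complex, and let $\Delta_n\colon X\to X^{\wedge n}$ be the reduced diagonal.

- The *category* $\operatorname{cat}X$ is the least $n$ such that $X$ is covered by $n+1$ open sets, each contractible in $X$.
- The *weak category* $\operatorname{wcat}X$ is the least $n$ such that $\Delta_{n+1}$ is null-homotopic.
- The *stable weak category* $\operatorname{swcat}X$ is the least $n$ such that $\Delta_{n+1}$ is stably null-homotopic.
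- The *cone length* $\operatorname{cl}X$ is the least $n$ such that, up to homotopy, $X$ is built from a point by attaching $n$ cones in succession. All cones after the first must be cones on suspensions.

These satisfy the standard inequalities (see [1])
$$\operatorname{swcat}X\le\operatorname{wcat}X\le\operatorname{cat}X\le\operatorname{cl}X.\tag{1}$$

**Theorem.** *For $X=\mathrm{Sp}(3)$, all four invariants in* (1) *equal $5$. In particular, $\operatorname{cat}\mathrm{Sp}(3)=5$.*

### Previous work

Schweitzer [8] proved $\operatorname{cat}\mathrm{Sp}(2)=3$ using functional cohomology operations of the diagonal. Singhof [9] proved $\operatorname{cat}\mathrm{Sp}(n)\ge n+1$ for $n\ge2$. The Theorem is due to Fernández-Suárez, Gómez-Tato, Strom and Tanré [2] and, independently, to Iwase and Mimura [4]. Both papers obtain the lower bound by identifying $\Delta_5$ with
$$\mathrm{Sp}(3)\longrightarrow S^{21}\xrightarrow{\ \nu^2\ }S^{15}\longrightarrow \mathrm{Sp}(3)^{\wedge5}$$
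and then showing that this composite is essential.

The proof in [4] is the simplest earlier one known to me. It has four stages:

1. Determine attaching maps of $\mathrm{Sp}(3)$ and of its smash powers, starting from the Blakers–Massey element of $\pi_6(S^3)$.
2. Use Hopf invariants to compute the ring $h^*(\mathrm{Sp}(3))$, where $h$ is a three-stage Postnikov section of the sphere spectrum.
3. Compress the diagonal repeatedly until it becomes the bracket $\{\eta,\nu,\eta\}$, which Toda [10, Lemma 5.12] evaluated as $\nu^2$.
4. Prove two injectivity statements to see that $\nu^2$ survives in the composite above.

### What is new

The new contribution is the proof of the lower bound in §§3–4. We do not identify $\Delta_5$, and we need none of the four stages. We compute three Steenrod squares of one class of degree 5 on the fibre of a modified two-fold diagonal. One diagram and one Adem relation then give a contradiction. The geometric input is that Lie groups are parallelizable and that the generator of $H^2(\mathbb{CP}^3;\mathbb F_2)$ has nonzero square.

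Applying Steenrod squares to the fibre or cofibre of a diagonal is Schweitzer's idea. Stable splittings of top cells also appear in [2, 4]. The upper bound is the easy half of the Theorem. We prove it in §5 for completeness, using the same cone decomposition as [2, 4]. No result of those two papers is assumed.

## 2. Conventions and standard facts

From now on $X=\mathrm{Sp}(3)$, and $H^*$ denotes reduced cohomology with coefficients in $\mathbb F_2$.

In §§2–4 we work in the stable homotopy category and identify spaces with their suspension spectra. Every map $B\to C$ has a fibre $A$, and the fibre sequence $A\to B\to C$ gives an exact sequence
$$H^i(C)\to H^i(B)\to H^i(A)\xrightarrow{\ \delta\ }H^{i+1}(C)\to H^{i+1}(B)$$
whose maps commute with Steenrod squares. Fibre sequences are the same as cofibre sequences. They are preserved by smashing with a spectrum, and then $\delta(a\otimes b)=\delta a\otimes b$. A commutative square extends to a map of fibre sequences, compatibly with $\delta$.

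We use three textbook facts.

**(A) The cohomology of $X$** (see [7]). The unreduced mod 2 cohomology of $X$ is the exterior algebra on classes $x_3,x_7,x_{11}$. Thus $H^*(X)$ has one basis element in each of the degrees
$$3,\ 7,\ 10,\ 11,\ 14,\ 18,\ 21.$$
The classes $x_3$ and $x_3x_7$ restrict to the top classes of $\mathrm{Sp}(1)$ and $\mathrm{Sp}(2)$, respectively. The total Steenrod square satisfies
$$Sq\,x_3=x_3,\qquad Sq\,x_7=x_7+x_{11}.\tag{2}$$
Indeed, $x_{4k-1}$ is the cohomology suspension of the universal class $q_k\in H^{4k}(B\mathrm{Sp}(3))$. Suspension kills products, and Wu's formula gives $Sq\,q_1=q_1+q_1^2$ and $Sq\,q_2=q_2+q_3+q_1q_2+q_2^2$.

**(B) Stable fundamental classes.** A compact connected Lie group $G$ of dimension $m>0$ is parallelizable, so it embeds in some $\mathbb R^{m+N}$ with trivial normal bundle. The Pontryagin–Thom collapse $S^{m+N}\to\Sigma^N(G_+)\to\Sigma^NG$ is a stable map $S^m\to G$ that induces an isomorphism on $H^m$.

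Applying this to $\mathrm{Sp}(2)\subset X$ and to $X$, we obtain stable maps
$$\sigma\colon S^{10}\to X,\qquad \mu\colon S^{21}\to X$$
with $\sigma^*(x_3x_7)\ne0$ and $\mu^*(x_3x_7x_{11})\neq0$.

**(C) The Adem relations** for $Sq^2Sq^4$ and $Sq^4Sq^4$. These can be written as
$$Sq^6=Sq^2Sq^4+Sq^5Sq^1,\qquad Sq^6Sq^2=Sq^4Sq^4+Sq^7Sq^1 .$$
Hence, for a cohomology class $u$ of any spectrum,
$$Sq^1u=0\ \text{ and }\ Sq^4u=0\quad\Longrightarrow\quad Sq^6u=0\ \text{ and }\ Sq^6Sq^2u=0.\tag{3}$$

## 3. The fibre of the two-fold diagonal

Let $j\colon X\to Y$ be the cofibre of $\sigma$. Then $j^*$ is injective, and its image is spanned by the monomials other than $x_3x_7$. We use the same names for these classes in $H^*(Y)$, where (2) still holds. In degrees $\le12$, a basis of $H^*(Y)$ is $x_3,x_7,x_{11}$.

Put $d=(j\wedge j)\Delta_2$, and form the fibre sequence
$$F\xrightarrow{\ p\ }X\xrightarrow{\ d\ }Y\wedge Y .$$
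Since $H^5(X)=H^6(X)=0$, there is a unique class
$$c\in H^5(F)\quad\text{with}\quad \delta c=x_3\otimes x_3 .$$

**Lemma 1.** *In degrees $\le12$, $H^*(F)$ is concentrated in degrees $3,5,7,9,11$. The group $H^7(F)$ is spanned by $p^*x_7$. Moreover $Sq^1c=0$ and $Sq^4c=0$.*

*Proof.* Consider the exact sequence
$$H^i(Y\wedge Y)\xrightarrow{d^*}H^i(X)\xrightarrow{p^*}H^i(F)\xrightarrow{\delta}H^{i+1}(Y\wedge Y)$$
for $i\le12$. The last group vanishes unless $i=5$ or $9$. Since $x_3x_7=d^*(x_3\otimes x_7)$, the cokernel of $d^*$ in this range is spanned by $x_3,x_7,x_{11}$. This proves the first two assertions.

The map $\delta$ is injective for $i=6$ and $i=9$, because $H^6(X)=H^9(X)=0$. By (2), both $Sq^1$ and $Sq^4$ kill $\delta c=x_3\otimes x_3$. Therefore they kill $c$. ∎

The next lemma is a form of the calculation behind Schweitzer's theorem. We prove it directly, using the classical description of the quasi-projective space in $\mathrm{Sp}(2)$ as a Thom space (see [6]).

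**Lemma 2.** $Sq^2c=p^*x_7$.

*Proof.* By Lemma 1 it suffices to show that $Sq^2c\ne0$.

Let $S^7$ be the unit sphere in $\mathbb H^2$. Let $\xi$ be the 3-plane bundle over $\mathbb{HP}^1=S^4$ with total space
$$(S^7\times\operatorname{Im}\mathbb H)\big/\,(v,a)\sim(vq,\,q^{-1}aq),\qquad q\in \mathrm{Sp}(1).$$
The group $\mathrm{Sp}(1)$ acts transitively on the unit sphere of $\operatorname{Im}\mathbb H$, with stabilizer $\mathrm U(1)$. So the sphere bundle of $\xi$ is
$$\pi\colon S^7/\mathrm U(1)=\mathbb{CP}^3\to S^4 .$$

Define a map on the Thom space by
$$r\colon \operatorname{Th}(\xi)\to \mathrm{Sp}(2)\subset X,\qquad r[v,a]=I-2v(1+a)^{-1}v^*,\qquad r(\infty)=I.$$
The matrix $r[v,a]$ fixes $v^\perp$ and sends $v$ to $v\lambda$, where $\lambda=(a-1)(a+1)^{-1}$ is a unit quaternion. So it does lie in $\mathrm{Sp}(2)$. The compactified fibre over $v=(1,0)$ maps homeomorphically onto $\mathrm{Sp}(1)$. Hence $r^*x_3$ is the Thom class $U$ of $\xi$.

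The reduced diagonal of $\operatorname{Th}(\xi)$ factors as
$$\operatorname{Th}(\xi)\xrightarrow{\ s\ }\operatorname{Th}(\xi\oplus\xi)\xrightarrow{\ h\ }\operatorname{Th}(\xi)\wedge\operatorname{Th}(\xi),$$
where $s(b)=(b,b)$ and $h$ covers the diagonal of $S^4$. The class $h^*(U\otimes U)$ is the Thom class of $\xi\oplus\xi$, so it is nonzero.

The homotopy $b\mapsto(b,\tau b)$, $0\le\tau\le1$, joins $s$ to the inclusion of the first summand. The fibre of $s$ is therefore $\operatorname{Th}(\pi^*\xi)$. This is the Gysin cofibration, obtained by pulling $\xi$ back to its own sphere and disc bundles and taking Thom spaces.

Since $dr=(jr\wedge jr)hs$, we obtain a map of fibre sequences
$$\begin{array}{ccccc}
\operatorname{Th}(\pi^*\xi)&\longrightarrow&\operatorname{Th}(\xi)&\xrightarrow{\ s\ }&\operatorname{Th}(\xi\oplus\xi)\\[2pt]
\big\downarrow{\scriptstyle\rho}&&\big\downarrow{\scriptstyle r}&&\big\downarrow{\scriptstyle (jr\wedge jr)h}\\[2pt]
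F&\xrightarrow{\ p\ }&X&\xrightarrow{\ d\ }&Y\wedge Y .
\end{array}$$
Here $\delta\rho^*c=h^*(U\otimes U)\ne0$, so $\rho^*c\neq0$. By the Thom isomorphism, $\rho^*c=tU'$, where $t$ generates $H^2(\mathbb{CP}^3)$ and $U'$ is the Thom class of $\pi^*\xi$. This bundle is pulled back from $S^4$, so its Stiefel–Whitney classes $w_1$ and $w_2$ vanish. Thus
$$\rho^*Sq^2c=Sq^2(tU')=t^2U'\ne0.\qquad∎$$

## 4. The lower bound

**Proposition 3.** *The map $\Delta_5\colon X\to X^{\wedge5}$ is stably essential.*

*Proof.* First observe that
$$H^{21}(Y^{\wedge3}\wedge F)=0.\tag{4}$$
Indeed, in a nonzero Künneth summand of degree 21, each of the four factors has degree at least 3, and hence at most 12. In that range $Y$ and $F$ have cohomology only in odd degrees. Four odd numbers cannot add up to 21.

Put
$$\alpha=(1\wedge j\wedge1)\,\Delta_3\,\mu\colon\ S^{21}\to X\wedge Y\wedge X .$$
Then
$$\alpha^*(x_7\otimes x_3\otimes x_{11})=\mu^*(x_7x_3x_{11})\ne0.\tag{5}$$
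By coassociativity of the diagonal, the composite
$$S^{21}\xrightarrow{\ \alpha\ }X\wedge Y\wedge X\xrightarrow{\ d\wedge1\wedge1\ }Y^{\wedge3}\wedge X\xrightarrow{\ 1\wedge d\ }Y^{\wedge5}$$
equals $j^{\wedge5}\Delta_5\,\mu$.

Suppose that $\Delta_5$ is stably null. Then $(d\wedge1\wedge1)\alpha$ lifts to a map $\varphi$ into $Y^{\wedge3}\wedge F$, the fibre of $1\wedge d$. Let $K$ be the fibre of $\varphi$. The right-hand square below commutes, so it extends to a map of fibre sequences:
$$\begin{array}{ccccc}
K&\xrightarrow{\quad k\quad}&S^{21}&\xrightarrow{\quad\varphi\quad}&Y^{\wedge3}\wedge F\\[2pt]
\big\downarrow{\scriptstyle\psi}&&\big\downarrow{\scriptstyle\alpha}&&\big\downarrow{\scriptstyle1\wedge p}\\[2pt]
F\wedge Y\wedge X&\xrightarrow{\ p\wedge1\wedge1\ }&X\wedge Y\wedge X&\xrightarrow{\ d\wedge1\wedge1\ }&Y^{\wedge3}\wedge X .
\end{array}$$
In the exact sequence of the top row, $\delta\colon H^i(K)\to H^{i+1}(Y^{\wedge3}\wedge F)$ is an isomorphism for $i\le19$. By (4), $k^*$ is injective on $H^{21}(S^{21})$.

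Let $z=x_3\otimes x_3\otimes x_3\in H^9(Y^{\wedge3})$, so that $Sq\,z=z$. Define $u\in H^{13}(K)$ by
$$\delta u=z\otimes c .$$
Lemma 1 and the Cartan formula give $Sq^1u=0$ and $Sq^4u=0$. So (3) gives
$$Sq^6Sq^2u=0.\tag{6}$$

We now compute the same class from the bottom row. There $\delta(c\otimes x_3\otimes x_7)=z\otimes x_7$. By naturality and Lemma 2,
$$\delta\,\psi^*(c\otimes x_3\otimes x_7)=z\otimes p^*x_7=Sq^2(z\otimes c)=\delta\,Sq^2u .$$
Hence $Sq^2u=\psi^*(c\otimes x_3\otimes x_7)$.

Lemma 1 and (3) give $Sq^6c=0$. Using the Cartan formula, (2) and Lemma 2, we find
$$\begin{aligned}
Sq^6Sq^2u&=\psi^*\bigl(Sq^6c\otimes x_3\otimes x_7+Sq^2c\otimes x_3\otimes Sq^4x_7\bigr)\\
&=\psi^*\bigl(p^*x_7\otimes x_3\otimes x_{11}\bigr)\\
&=k^*\alpha^*(x_7\otimes x_3\otimes x_{11}).
\end{aligned}$$
This is nonzero by (5) and the injectivity of $k^*$, which contradicts (6). ∎

## 5. The upper bound

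We return to spaces.

**Proposition 4.** $\operatorname{cl}X\le5$.

*Proof.* The group $X$ is a principal $S^3$-bundle over $V=\mathrm{Sp}(3)/\mathrm{Sp}(1)$, and $V$ is an $S^7$-bundle over $S^{11}$. So $V$ is simply connected, with integral homology $\mathbb Z$ in degrees $0,7,11,18$ and zero otherwise. Hence $V\simeq S^7\cup e^{11}\cup e^{18}$ [3, Proposition 4C.1].

By Freudenthal's theorem, the attaching map $S^{10}\to S^7$ is homotopic to a double suspension. Thus $V\simeq\Sigma A\cup e^{18}$, where $A$ is a suspension. This complex is built from a point by attaching two cones, on $A$ and on $S^{17}$. Pull the bundle back to it, obtaining a total space $E\simeq X$.

Suppose a cone $CW$ is attached to the base. The bundle is trivial when pulled back to $CW$, so the total space changes by attaching $CW\times S^3$ along $W\times S^3$. Write $S^3=D^3/S^2$ and do this in two steps:

1. Attach the cone $CW\times\{*\}$ along $W\times\{*\}$.
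2. Attach $CW\times D^3$ along $W\times D^3\cup CW\times S^2$. This attaches the cone on the join $W*S^2\simeq\Sigma^3W$.

Over the initial point, the total space is $S^3=*\cup CS^2$. Therefore $E$ is built from a point by attaching five cones, on $S^2$, $A$, $\Sigma^3A$, $S^{17}$ and $S^{20}$. All of these are suspensions. ∎

(Compare the general bound on the cone length of a fibre bundle recorded in [5, §2].)

**Proof of the Theorem.** The map $\Delta_5$ factors through $\Delta_n$ for each $n\le5$. So Proposition 3 gives $\operatorname{swcat}X\ge5$. Proposition 4 gives $\operatorname{cl}X\le5$. By (1), all four invariants equal 5. ∎

**Remark.** Since $Sq^6Sq^2=Sq^2Sq^4Sq^2$, the Adem relation used in (6) is the one that classically underlies Toda's formula $\{\eta,\nu,\eta\}=\{\nu^2\}$. The occurrence of that bracket in [2, 4] suggested the argument above. Applying the relation directly to the diagonal removes the need to compress the diagonal to a map of spheres, and then to show that this map survives.

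## References

1. O. Cornea, G. Lupton, J. Oprea and D. Tanré, *Lusternik–Schnirelmann Category*, Math. Surveys Monogr. 103, Amer. Math. Soc., 2003.
2. L. Fernández-Suárez, A. Gómez-Tato, J. Strom and D. Tanré, The Lusternik–Schnirelmann category of Sp(3), *Proc. Amer. Math. Soc.* 132 (2004), 587–595. arXiv:math/0111263.
3. A. Hatcher, *Algebraic Topology*, Cambridge Univ. Press, 2002.
4. N. Iwase and M. Mimura, L-S categories of simply-connected compact simple Lie groups of low rank, in *Categorical Decomposition Techniques in Algebraic Topology*, Progr. Math. 215, Birkhäuser, 2004, 199–212. arXiv:math/0202122.
5. N. Iwase, M. Mimura and T. Nishimoto, Lusternik–Schnirelmann category of non-simply connected compact simple Lie groups, *Topology Appl.* 150 (2005), 111–123. arXiv:math/0303085.
6. I. M. James, *The Topology of Stiefel Manifolds*, London Math. Soc. Lecture Note Ser. 24, Cambridge Univ. Press, 1976.
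7. M. Mimura and H. Toda, *Topology of Lie Groups, I and II*, Transl. Math. Monogr. 91, Amer. Math. Soc., 1991.
8. P. A. Schweitzer, Secondary cohomology operations induced by the diagonal mapping, *Topology* 3 (1965), 337–355.
9. W. Singhof, On the Lusternik–Schnirelmann category of Lie groups II, *Math. Z.* 151 (1976), 143–148.
10. H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Ann. of Math. Stud. 49, Princeton Univ. Press, 1962.
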